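\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{\mathbb Q}}

\begin{document}

\title{On the Kawaguchi--Silverman Conjecture for\\ Markoff--Hurwitz hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Kawaguchi--Silverman conjecture, in every dimension, for the automorphism of a Markoff--Hurwitz hypersurface given by the recurrence $u_{t+n}=a\,u_{t+1}\cdots u_{t+n-1}-u_t$. For any cyclically reduced product of Vieta involutions involving all the variables, we show that heights along an orbit grow either at the rate of the dynamical degree or at most linearly. We exclude the second behaviour for Zariski dense orbits when the involutions occur in nearly cyclic order, and for all such products over number fields with at most one complex place. The main step applies the Subspace Theorem to the squares of the coordinates along a long segment of the orbit.
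\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 37P55, 37P30; Secondary 11J87, 11D72, 14J50.

\textit{Key words and phrases.} Arithmetic degree, dynamical degree, Kawaguchi--Silverman conjecture, Markoff--Hurwitz equation, Vieta involutions, Subspace Theorem.}
\endgroup

\section*{Introduction}

A dominant rational self-map $f$ of a variety over $\Qb$ has a first dynamical degree $\delta_f$, the exponential growth rate of the degrees of its iterates. Its counterpart for a point $y$ with well defined forward orbit is the arithmetic degree
\[
\alpha_f(y)=\lim_{q\to\infty}\max\{1,h(f^q(y))\}^{1/q},
\]
where $h$ is an ample Weil height. Kawaguchi and Silverman conjectured that this limit exists, and that it equals $\delta_f$ whenever the orbit of $y$ is Zariski dense \cite{sil,ks}.

Matsuzawa proved that the upper limit is at most $\delta_f$ \cite{mat1}, and that the limit exists for generic orbits \cite{mat2}. The difficulty is to bound heights from below. For regular automorphisms of affine space this is done with canonical heights \cite{kaw}. Matsuzawa and Wang obtain exponential growth along generic orbits of cohomologically hyperbolic maps, with the conjectured rate when the first dynamical degree exceeds all the others \cite{mw}. For general maps, Matsuzawa and Xie construct points whose arithmetic degree is close to $\delta_f$ \cite{mx}, but this does not control a prescribed orbit.

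We consider a classical family to which these lower bounds do not apply in general. For $n\geq3$ and $a,b\in\Qb$ with $a\neq0$, the \emph{Markoff--Hurwitz hypersurface} is
\[
X=\{x_1^2+\dots+x_n^2=a\,x_1\cdots x_n+b\}\subseteq\mathbb A^n .
\]
It carries the \emph{Vieta involutions} $\sigma_1,\dots,\sigma_n$, where $\sigma_i$ replaces $x_i$ with $a\prod_{j\neq i}x_j-x_i$. By an \emph{itinerary} we mean a sequence $(i_t)_{t\in\mathbb Z}$ in $\{1,\dots,n\}$, with a fixed period $L$, in which every index occurs and consecutive terms are distinct. It defines the automorphism
\[
f=\sigma_{i_{L-1}}\circ\dots\circ\sigma_{i_0}.
\]
Every product of Vieta involutions with a dense orbit is conjugate to one of these, because a product that omits $\sigma_i$ preserves $x_i$. Let $A_i$ be the endomorphism of $\mathbb R^n$ which replaces the $i$-th entry with the sum of the others, and let $\lambda$ be the spectral radius of $A_{i_{L-1}}\cdots A_{i_0}$. From now on $h$ is the logarithmic Weil height on $\mathbb A^n\subseteq\mathbb P^n$.

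We begin with a dichotomy valid for all itineraries and all algebraic points.

\begin{introthm}\label{thm:1}
Let $f$ be defined by an itinerary. Then $\delta_f=\lambda>1$, and for every $y\in X(\Qb)$ the limit
\[
\hat h(y)=\lim_{q\to\infty}\lambda^{-q}h(f^q(y))
\]
exists. If $\hat h(y)=0$, then $h(f^q(y))=O(q)$. In particular $\alpha_f(y)$ exists and equals $1$ or $\delta_f$. If $a,b$ and the coordinates of $y$ are totally real, then $\hat h(y)=0$ exactly when $y$ is periodic.
\end{introthm}

The ingredients of Theorem~\ref{thm:1} are classical. The logarithmic linearization by the matrices $A_i$ is used by Zagier and Baragar to count integral solutions \cite{zag,bar}. Growth estimates for complex solutions appear in the work of Bowditch and of Hu, Tan and Zhang \cite{bow,htz}. The dynamics of the surfaces obtained for $n=3$ is studied in \cite{can}.

Our main result rules out slow growth along dense orbits. Write $t^+$ for the least $t'>t$ with $i_{t'}=i_t$, and define the \emph{defect} of the itinerary as
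\[
r=\max_t|t^+-t-n|.
\]
Thus $r=0$ means that the $n$ involutions are applied in a fixed cyclic order.

\begin{introthm}\label{thm:2}
Let $f$ be defined by an itinerary of defect $r$, and let $y\in X(\Qb)$ have Zariski dense forward orbit. Assume one of the following:
\begin{itemize}
\item[i)] $r=0$ or $n=3$;
\item[ii)] $n>2r^2+2r+4$;
\item[iii)] $a,b$ and the coordinates of $y$ lie in a number field with at most one complex place.
\end{itemize}
Then $\hat h(y)>0$ and $\alpha_f(y)=\delta_f$. In cases i) and ii) the Kawaguchi--Silverman conjecture therefore holds for $f$.
\end{introthm}

The case $n=3$ is included for completeness: there $f$ is a surface automorphism with $\delta_f>1$, and the conjecture is known, see \cite{mw}. To our knowledge the theorem is new for every $n\geq4$. We do not settle the case of an arbitrary itinerary over an arbitrary number field; Remark~\ref{rem:limit} indicates where the proof stops.

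For the cyclic order we obtain a characterization of dense orbits. Let
\[
\varphi(x_1,\dots,x_n)=(x_2,\dots,x_n,\ a\,x_2\cdots x_n-x_1),
\]
and let $\theta>1$ be the positive root of $z^{n-1}-z^{n-2}-\dots-z-1$.

\begin{introthm}\label{thm:3}
The automorphism $\varphi$ of $X$ has $\delta_\varphi=\theta$. For $y\in X(\Qb)$ the following are equivalent:
\begin{itemize}
\item[i)] the forward orbit of $y$ is Zariski dense in $X$;
\item[ii)] $\theta^{-t}h(\varphi^t(y))$ converges to a positive number;
\item[iii)] $h(\varphi^t(y))/t$ is unbounded.
\end{itemize}
\end{introthm}

For $n\geq4$ the second dynamical degree of $\varphi$ is at least the first, and for even $n$ the map is not cohomologically hyperbolic (Example~\ref{ex:hyp}).

To prove Theorem~\ref{thm:2} we show that an unbounded orbit can grow slowly only if cancellations occur at a positive proportion of the steps. Their pattern depends on the place of the number field. However, all of them can be detected inside one vector space, spanned by $1$ and the squares of the successive coordinates. Following Corvaja and Zannier \cite{cz}, we choose a basis of this space adapted to each place and apply the Subspace Theorem. For a different use of that theorem on orbits see \cite{gn}.

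Section~\ref{sec:1} fixes notation and proves a local growth lemma, from which Theorem~\ref{thm:1} is deduced in Section~\ref{sec:2}. Section~\ref{sec:3} attaches degree functions to a slowly growing dense orbit. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:4} and~\ref{sec:5}, and Section~\ref{sec:6} contains examples.

\section{Preliminaries}\label{sec:1}

Here we introduce the functions on $X$ determined by an itinerary and state the two external results on heights that we need. We then describe a region in which every further involution increases the norm.

\subsection{Coordinates along an itinerary}
The hypersurface $X$ is geometrically integral. Indeed, the discriminant of its equation with respect to $x_n$ has the form $Ux_1^2+V$ with nonzero $U,V\in\Qb[x_2,\dots,x_{n-1}]$, so it is not a square. The Jacobian criterion shows that a singular point of $X$ is fixed by every $\sigma_i$.

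Fix an itinerary. For $y\in X$ define $y(t)$, $t\in\mathbb Z$, by $y(0)=y$ and $y(t+1)=\sigma_{i_t}(y(t))$, so that $y(qL)=f^q(y)$. Let $x_j(t)$ be the nonzero regular function sending $y$ to the $j$-th coordinate of $y(t)$. Put
\[
w_t=x_{i_t}(t),\qquad u_t=x_{i_t}(t+1),\qquad
\Pi_t=a\prod_{j\neq i_t}x_j(t),\qquad P_t=a\prod_{j}x_j(t).
\]
Step $t$ removes the coordinate $w_t$ and creates $u_t$, which is removed in turn at step $t^+\leq t+L$. We have
\begin{equation}\label{eq:basic}
u_t+w_t=\Pi_t,\qquad
P_t=w_t\Pi_t=u_{t-1}\Pi_{t-1}=\sum_jx_j(t)^2-b,\qquad
\Pi_t^2=P_t+P_{t+1}.
\end{equation}

The column of index $i_0$ of $A_{i_{L-1}}\cdots A_{i_0}$ is zero. Let $B$ be the matrix obtained by deleting that column and the corresponding row. The entry created at step $0$ is the sum of all the entries of index $j\neq i_0$, and each later new entry has the previous one as a summand. Since every index occurs, the entries of $B$ are positive integers. Hence $\lambda$ is the Perron--Frobenius eigenvalue of $B$, and $\lambda>1$.

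\subsection{Heights}
For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\mathbb Q$, and let $n_v$ be the local degree. For $y\in K^n$ we set $\|y\|_v=\max\{1,|y_1|_v,\dots,|y_n|_v\}$, so that
\[
[K:\mathbb Q]\,h(y)=\sum_vn_v\log\|y\|_v .
\]

\begin{theorem}[Matsuzawa \cite{mat1}]\label{thm:mat}
Let $g$ be a dominant rational self-map of a smooth projective variety over $\Qb$, let $h'$ be an ample height, and let $y$ be a point whose forward orbit is well defined. Then $\limsup_q\max\{1,h'(g^q(y))\}^{1/q}\leq\delta_g$.
\end{theorem}

We apply this on a resolution of the closure of $X$ in $\mathbb P^n$ which is an isomorphism over the smooth locus of $X$. On that locus $h\leq Ch'+C$ for some constant $C$. Consequently, if $h$ grows at the rate $\delta_f$ along the orbit of a smooth point, then so does $h'$. As dense orbits consist of smooth points, it is enough to prove the conjecture with the height $h$.

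\begin{theorem}[Subspace Theorem, see {\cite[\S7.2]{bg}}]\label{thm:sub}
Let $S$ be a finite set of places of $K$ containing the archimedean ones, and let $\varepsilon>0$. For each $v\in S$ let $\ell_{v,1},\dots,\ell_{v,m}$ be linearly independent linear forms on $K^m$. Then the nonzero vectors $z\in K^m$ with $S$-integral entries such that
\[
\prod_{v\in S}\prod_{i=1}^m|\ell_{v,i}(z)|_v^{n_v}<H(z)^{-\varepsilon},
\qquad\text{where } H(z)=\prod_v\max_i|z_i|_v^{n_v},
\]
lie in finitely many hyperplanes of $K^m$.
\end{theorem}

\subsection{A lemma on dominant points}
Let $K$ contain $a,b$, and fix a place, which we omit from the notation. For $y\in X(K)$ and an index $p$ put
\[
\tau_p(y)=\min_{l\neq p}\Big|a\prod_{j\neq p,l}y_j\Big|.
\]
We call $y$ \emph{$p$-dominant} if $|y_p|=\|y\|$ and, in addition, $\tau_p(y)\geq3$ in the archimedean case or $\tau_p(y)>1$ in the non-archimedean case.

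\begin{lemma}\label{lem:dom}
Let $y\in X(K)$, let $y'=\sigma_i(y)$, and put $\Pi=a\prod_{j\neq i}y_j$.
\begin{itemize}
\item[(i)] If $y$ is $p$-dominant and $i\neq p$, then $y'$ is $i$-dominant, $\tau_i(y')\geq\tau_p(y)$, and
\[
\tfrac23|\Pi|\leq|y'_i|\leq\tfrac43|\Pi|.
\]
Moreover $\|y'\|\geq2\|y\|$ in the archimedean case, and $\|y'\|\geq\tau_p(y)\|y\|$ otherwise.
\item[(ii)] In the archimedean case there is $C\geq1$, independent of $y$, such that $y'$ is $i$-dominant whenever $\|y'\|>C\|y\|$. In the non-archimedean case $y'$ is $i$-dominant whenever $\|y'\|>\max\{\|y\|,|b|\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $|\Pi|\geq\tau_p(y)|y_p|\geq\tau_p(y)|y_i|$. Since $y_i'=\Pi-y_i$, the estimates on $|y'_i|$ and $\|y'\|$ follow, and $|y'_i|=\|y'\|$. For $l\neq i$ we have
\[
\Big|a\prod_{j\neq i,l}y_j\Big|=\Big|a\prod_{j\neq i,p}y_j\Big|\cdot\frac{|y_p|}{|y_l|}\geq\tau_p(y).
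\]

(ii) In the archimedean case take $C\geq6$ with $C^2\geq2(n-1+|b|)$. The hypothesis gives $|y_i'|=\|y'\|$, and the equation of $X$ gives $|y_i'\Pi|\geq|y_i'|^2/2$. Dividing by $|y_i'y_l|$ we obtain $\tau_i(y')\geq C/2\geq3$. In the non-archimedean case the equation gives $|y_i'\Pi|=|y_i'|^2$, and the same division yields $\tau_i(y')>1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:2}

We analyze an orbit one place at a time. Either it becomes dominant and then grows at the rate $\lambda$, or the logarithm of its norm has bounded increments. Summing over the places proves the theorem.

\subsection{The local alternative}
Let $y\in X(K)$. We say that $y$ \emph{escapes at $v$} if $y(t)$ is $i_{t-1}$-dominant at $v$ for some $t\geq0$.

\begin{lemma}\label{lem:esc}
If $y$ escapes at $v$, then all the coordinates of $y(t)$ tend to infinity at $v$, and $\lambda^{-q}\log\|f^q(y)\|_v$ converges to a positive number.
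\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dom}(i), the point $y(t+1)$ is $i_t$-dominant for all large $t$, and $|u_t(y)|_v\to\infty$. This proves the first claim, because every coordinate is replaced once in each period at least.

Let $\ell_q$ be the vector with entries $\log|x_j(qL)(y)|_v$ for $j\neq i_0$. The same lemma gives $\ell_{q+1}=B\ell_q+O(1)$ for large $q$. The powers of $B/\lambda$ converge to the projection onto the line spanned by a positive eigenvector, so $\lambda^{-q}\ell_q$ converges to a point of that line. If $\phi$ is a positive left eigenvector, then $\phi\ell_{q+1}=\lambda\phi\ell_q+O(1)$ and $\phi\ell_q\to\infty$, so the limit is positive. Finally, $\log\|f^q(y)\|_v$ is the entry of $\ell_q$ of index $i_{L-1}$ for large $q$.
\end{proof}

\begin{lemma}\label{lem:slow}
Assume that $y$ does not escape at $v$.
\begin{itemize}
\item[(i)] The numbers $\log\|y(t+1)\|_v-\log\|y(t)\|_v$, for $t\geq0$, are bounded in absolute value.
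\item[(ii)] If $v$ is non-archimedean or real, then $\|y(t)\|_v$ is bounded for $t\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For non-archimedean $v$, Lemma~\ref{lem:dom}(ii) gives $\|y(t)\|_v\leq\max\{\|y\|_v,|b|_v\}$, which proves both claims.

Let $v$ be archimedean. The same lemma gives $\|y(t+1)\|_v\leq C\|y(t)\|_v$. If $\|y(t)\|_v>C\|y(t+1)\|_v$, then $y(t)$ is $i_t$-dominant. Applying $\sigma_{i_{t-1}},\dots,\sigma_{i_0}$ in turn, we get $\|y\|_v\geq2^t$ from Lemma~\ref{lem:dom}(i). This can happen for finitely many $t$ only, and (i) follows.

Let $v$ be real, and suppose that $R=\|y(t)\|_v$ tends to infinity along a sequence of times $t$. For $t\leq t'\leq t+L$ we have $\|y(t')\|_v\asymp R$ by (i). Since the coordinates are real, \eqref{eq:basic} gives $|P_{t'}(y)|_v\asymp R^2$. For $t\leq t'<t+L$ it also gives $|\Pi_{t'}(y)|_v=O(R)$, hence $|w_{t'}(y)|_v\gg R$. Each coordinate of $y(t)$ is one of these $w_{t'}(y)$. Thus $|P_t(y)|_v\gg R^n$, which is impossible because $n\geq3$.
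\end{proof}

\begin{lemma}\label{lem:indep}
Some smooth point of $X(\Qb)$ escapes at an archimedean place. For $m\in\{1,2\}$, the functions $1$ and $u_t^m$, $t\in\mathbb Z$, are linearly independent over $\Qb$.
\end{lemma}

\begin{proof}
Embed $\Qb$ in $\mathbb C$ and put $p=i_{-1}$. Give all the coordinates $y_j$, $j\neq p$, the same large integer value, and let $y_p$ be a root of largest modulus of the resulting quadratic equation. Then $y$ is $p$-dominant. It is not fixed by $\sigma_{i_0}$, so it is smooth. By Lemmas~\ref{lem:dom} and~\ref{lem:esc}, both $|u_t(y)|$ and $|u_t(y)/u_{t-1}(y)|$ tend to infinity. A nontrivial linear relation, evaluated at $f^q(y)$ for large $q$, would therefore have one term larger than the sum of the others.
\end{proof}

\subsection{Summing over the places}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose $K$ containing $a,b$ and the coordinates of $y$. Outside a finite set of places the whole orbit is integral. Lemmas~\ref{lem:esc} and~\ref{lem:slow} show that $\hat h(y)$ exists, that it is positive exactly when $y$ escapes at some place, and that $h(f^q(y))=O(q)$ otherwise. If $K$ is totally real and $\hat h(y)=0$, the forward orbit has bounded height by Lemma~\ref{lem:slow}(ii). It is then finite by Northcott's theorem, and $y$ is periodic. The converse is clear.

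Define $D(0)=(1,\dots,1)$ and $D(t+1)=A_{i_t}D(t)$. For $t\geq1$ the entry of index $i_{t-1}$ is the largest entry of $D(t)$. Hence, for all $t\geq0$, the entry of index $i_t$ is at most the sum of the others. By induction $x_j(t)$ is represented by a polynomial of degree at most $D_j(t)$, and so $\delta_f\leq\lambda$. The point of Lemma~\ref{lem:indep} has $\hat h>0$, so Theorem~\ref{thm:mat} gives $\lambda\leq\delta_f$.
\end{proof}

\section{Degree functions attached to a dense orbit}\label{sec:3}

In this section we rescale the absolute values along a dense orbit with $\hat h=0$. The limit is a finite family of degree functions on $K[X]$, on which the Subspace Theorem imposes a family of linear inequalities.

\subsection{Balanced families}
A \emph{degree function} is a map $\nu\colon K[X]\setminus\{0\}\to\mathbb R$, extended by $\nu(0)=-\infty$, which vanishes on $K^*$ and satisfies
\[
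\nu(gg')=\nu(g)+\nu(g'),\qquad \nu(g+g')\leq\max\{\nu(g),\nu(g')\}.
\]
We call $\nu$ \emph{neutral of size $M>0$} if the numbers $\nu(x_j(t))$ are bounded and
\[
\max_j\nu(x_j(t))=M\qquad\text{for all }t\in\mathbb Z.
\]
The \emph{$\nu$-weight} of a finite set of nonzero functions is the sum of their values under $\nu$. A finite family $(\nu_v)$ of degree functions is \emph{balanced} if the following hold.
\begin{itemize}
\item[(B1)] Each $\nu_v$ is either neutral or nonpositive on $K[X]$, and at least one is neutral.
\item[(B2)] If $V\subseteq K[X]$ is a finite-dimensional subspace and $\mathcal B_v$ is a basis of $V$ for each $v$, then
\[
\sum_v\sum_{g\in\mathcal B_v}\nu_v(g)\geq0 .
\]
\end{itemize}

\begin{proposition}\label{pro:bal}
Let $y\in X(K)$ have Zariski dense forward orbit and $\hat h(y)=0$. Then there is a balanced family $(\nu_v)$, indexed by the archimedean places of $K$, such that $\nu_v$ is nonpositive for every real $v$.
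\end{proposition}

\begin{proof}
The ring $K[X]$ is a countable domain. We can therefore choose $q_1<q_2<\cdots$ so that each nonzero $g\in K[X]$ vanishes at only finitely many of the points $y_k=f^{q_k}(y)$. Put
\[
H_k=\sum_{v\mid\infty}n_v\log\|y_k\|_v .
\]
The point $y$ escapes nowhere. Its orbit is thus bounded at every finite place and integral at almost all of them, and Northcott's theorem gives $H_k\to\infty$.

For $g\neq0$ and $v\mid\infty$, the numbers $n_v\log|g(y_k)|_v/H_k$ are bounded above. By the product formula they are also bounded below for large $k$. After a diagonal extraction they converge, for all $g$ and $v$, to numbers $\nu_v(g)$, and each $\nu_v$ is a degree function. We may also assume that $n_v\log\|y_k\|_v/H_k$ converges to some $M_v\geq0$. Then $\sum_vM_v=1$, and Lemma~\ref{lem:slow}(i) gives
\[
\max\{0,\nu_v(x_1(t)),\dots,\nu_v(x_n(t))\}=M_v\qquad\text{for all }t\in\mathbb Z.
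\]
The product formula gives $\sum_v\nu_v(x_j(t))\geq0$, so $\nu_v(x_j(t))\geq-1$. Thus $\nu_v$ is neutral if $M_v>0$, and nonpositive if $M_v=0$. This proves (B1). For real $v$ we have $M_v=0$ by Lemma~\ref{lem:slow}(ii).

Suppose that the sum in (B2) equals $-2c<0$. Fix a basis $g_1,\dots,g_m$ of $V$ and put $z_k=(g_1(y_k),\dots,g_m(y_k))$. These vectors are $S$-integral for a suitable finite set $S$, and $\log H(z_k)=O(H_k)$. For $v\mid\infty$ take the linear forms which express $\mathcal B_v$ in terms of the $g_i$, and for finite $v\in S$ take the coordinate forms. For large $k$ the double product in Theorem~\ref{thm:sub} is at most $\exp(-cH_k)$. Hence infinitely many $z_k$ lie in one hyperplane, so a nonzero element of $V$ vanishes at infinitely many $y_k$. This contradicts the choice of the $q_k$.
\end{proof}

\subsection{A first property of neutral degree functions}
For a neutral $\nu$ of size $M$ we write $p_t=\nu(\Pi_t)$ and $s_t=\nu(P_t)$. By \eqref{eq:basic},
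\begin{equation}\label{eq:p}
p_t=\sum_{j\neq i_t}\nu(x_j(t))\leq M .
\end{equation}

\begin{lemma}\label{lem:two}
Let $\nu$ be neutral of size $M$, and put $J_t=\{j:\nu(x_j(t))=M\}$. Then $|J_t|\geq2$ for every $t$, and $|J_t\setminus\{i_t\}|\geq2$ for some $t$. In particular $n\geq4$, and $\nu(x_j(t))<0$ for some $j$ and $t$.
\end{lemma}

\begin{proof}
If $|J_t|=1$, then $s_t=2M$ by \eqref{eq:basic}. One of the indices $i_{t-1},i_t$ lies outside $J_t$. Since $P_t=u_{t-1}\Pi_{t-1}=w_t\Pi_t$, one of $p_{t-1},p_t$ exceeds $M$, against \eqref{eq:p}.

Suppose that $|J_t\setminus\{i_t\}|=1$ for all $t$. We have $J_t\setminus\{i_t\}=J_{t+1}\setminus\{i_t\}$, so the first claim shows that $J_t=J_{t+1}$ is a set of two elements containing $i_t$. Then only two indices occur in the itinerary, a contradiction. The last assertions follow from \eqref{eq:p} at a time when $|J_t\setminus\{i_t\}|\geq2$.
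\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

By Proposition~\ref{pro:bal} we have to rule out balanced families. We first measure the cancellation that a neutral degree function sees at each step. We then turn these cancellations into a basis of small weight for a space of squares, and estimate that weight in terms of the defect. The case $n=4$ is borderline and needs a second application of (B2).

\subsection{Cancellations}
Fix a neutral $\nu$ of size $M$, and define
\[
c_t=\max\{0,p_t-\nu(w_t)\},\quad
d_t=\max\{0,p_t-\nu(u_t)\},\quad
e_t=\max\{0,\nu(u_t)-p_t\}.
\]
Since $u_t+w_t=\Pi_t$, the maximum of $\nu(u_t),\nu(w_t),p_t$ is attained at least twice. Hence at most one of $c_t,d_t,e_t$ is nonzero, and
\begin{equation}\label{eq:cde}
\begin{aligned}
\nu(w_t)&=p_t-c_t+e_t,&\qquad s_t&=2p_t-c_t+e_t,\\
\nu(u_t)&=p_t-d_t+e_t,& s_{t+1}&=2p_t-d_t+e_t .
\end{aligned}
\end{equation}
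Comparing the two expressions for $s_{t+1}$ gives
\begin{equation}\label{eq:step}
2|p_{t+1}-p_t|\leq c_{t+1}+e_{t+1}+d_t+e_t .
\end{equation}
In this section $\sum_t$ denotes a sum over $0\leq t<N$, and $O(1)$ a quantity bounded independently of $N$. Put $D_N=\sum_td_t$ and $E_N=\sum_te_t$. The sequence $s_t$ is bounded and $s_{t+1}-s_t=c_t-d_t$, so
\begin{equation}\label{eq:var}
\sum_tc_t=D_N+O(1),\qquad \sum_t|p_{t+1}-p_t|\leq D_N+E_N+O(1).
\end{equation}

\begin{lemma}\label{lem:density}
We have $D_N+E_N\geq\dfrac{MN}{12(L+1)}+O(1)$.
\end{lemma}

\begin{proof}
Fix $t$ and put $\eta=\sum_{j=t-L}^{t}(c_j+d_j+e_j)$. By \eqref{eq:step}, $|p_j-p_t|\leq\eta$ for $t-L\leq j\leq t$. Each $x_i(t)$ equals $u_j$ for some $j$ with $t-L\leq j<t$, so $|\nu(x_i(t))-p_t|\leq2\eta$. In particular $|M-p_t|\leq2\eta$. Moreover \eqref{eq:p} gives $(n-2)|p_t|\leq2(n-1)\eta$, hence $|p_t|\leq4\eta$. Thus $\eta\geq M/6$. Now sum over disjoint intervals of $L+1$ steps and use \eqref{eq:var}.
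\end{proof}

\subsection{A basis of the space of squares}
Consider the space
\[
V_N=\langle\,1,\ x_1(0)^2,\dots,x_n(0)^2,\ u_0^2,\dots,u_{N-1}^2\,\rangle\subseteq K[X],
\]
which does not depend on $\nu$. The $x_j(0)$ are functions $u_t$ for distinct negative $t$, so the displayed generators form a basis by Lemma~\ref{lem:indep}. By \eqref{eq:basic}, $V_N$ contains $P_t$ for $0\leq t\leq N$ and $\Pi_t^2$ for $0\leq t<N$.

\begin{proposition}\label{pro:basis}
The space $V_N$ has a basis of $\nu$-weight at most
\[
2\sum_tp_t-3D_N+E_N+O(1).
\]
\end{proposition}

\begin{proof}
Among any $L$ consecutive steps there is one with $\nu(u_t)=M$, and then $d_t=0$ by \eqref{eq:p}. After removing fewer than $L$ initial steps, we can therefore partition $\{0,\dots,N-1\}$ into blocks $\{t,\dots,t+m\}$, with $m\geq0$, such that
\[
d_t=0,\qquad d_{t+1},\dots,d_{t+m}>0 .
\]
We keep $1$, the $x_j(0)^2$ and the squares created at the removed steps; their total weight is $O(1)$. For each block we now give elements of $V_{t+m+1}$ which form a basis modulo $V_t$ and have weight at most
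\begin{equation}\label{eq:block}
\sum_{j=t}^{t+m}(2p_j-3d_j+e_j).
\end{equation}

If $m=0$, take $\Pi_t^2=P_t+P_{t+1}$. It is congruent to $u_t^2$ modulo $V_t$, and its weight is $2p_t$.

If $m\geq1$, take
\[
u_{t+1}^2,\ \dots,\ u_{t+m}^2,\ P_{t+m+1}.
\]
We claim that $u_t$ is not removed at any of the steps $t+1,\dots,t+m$. Otherwise $u_t=w_j$ with $t+2\leq j\leq t+m$, because $i_{t+1}\neq i_t$. At the steps $t+1,\dots,t+m$ the numbers $c$ and $e$ vanish, so \eqref{eq:cde} gives
\[
2\nu(w_j)=s_j<s_{t+1}=2p_t+e_t\leq2\nu(u_t),
\]
a contradiction. Thus $u_t$ is still a coordinate at time $t+m+1$, and $u_t^2$ occurs in $P_{t+m+1}$ with coefficient $1$. The chosen elements therefore form a basis modulo $V_t$. Finally,
\[
\nu(u_j^2)=2p_j-2d_j\quad(t<j\leq t+m),\qquad
s_{t+m+1}=2p_t+e_t-\sum_{j=t+1}^{t+m}d_j,
\]
and these numbers add up to \eqref{eq:block}.
\end{proof}

\begin{proposition}\label{pro:weight}
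Put $\rho=r^2+r$, where $r$ is the defect. Then $V_N$ has a basis of $\nu$-weight at most
\[
-\frac{(n-4-2\rho)D_N+(n-2\rho)E_N}{n-2}+O(1).
\]
\end{proposition}

\begin{proof}
Write $\varepsilon_t=t^+-t-n$. The function $u_t$ is one of the factors of $\Pi_j$ exactly when $t<j<t^+$. Hence \eqref{eq:p} and \eqref{eq:cde} give
\[
\sum_tp_t=\sum_t(n-1+\varepsilon_t)(p_t-d_t+e_t)+O(1),
\]
and therefore
\begin{equation}\label{eq:sum}
(n-2)\sum_tp_t\leq(n-1+r)D_N-(n-1-r)E_N+\Big|\sum_t\varepsilon_tp_t\Big|+O(1).
\end{equation}

To estimate the last sum, define for $k\in\mathbb Z$
\[
F_k=\{t: t\leq k<t+\varepsilon_t\},\qquad G_k=\{t: t+\varepsilon_t\leq k<t\}.
\]
There are exactly $n$ integers $t$ with $t\leq k<t^+$, one for each index. Since $t\mapsto t^+$ is a bijection of $\mathbb Z$, there are also exactly $n$ with $k<t^+\leq k+n$. Removing the common elements of these two sets leaves $F_k$ and $G_k$, so $|F_k|=|G_k|$. Moreover
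\[
\sum_t\varepsilon_tp_t=\sum_{k=0}^{N-1}\Big(\sum_{t\in F_k}p_t-\sum_{t\in G_k}p_t\Big)+O(1).
\]
Pair the elements of $F_k\subseteq[k-r+1,k]$ with those of $G_k\subseteq[k+1,k+r]$, and write each difference of paired terms as a telescoping sum. For fixed $k$, the increment $p_{j+1}-p_j$ occurs at most $\max\{0,r-|k-j|\}$ times. Summing over $k$, it occurs at most $r^2$ times. By \eqref{eq:var},
\[
\Big|\sum_t\varepsilon_tp_t\Big|\leq r^2(D_N+E_N)+O(1).
\]
Thus \eqref{eq:sum} becomes
\[
(n-2)\sum_tp_t\leq(n-1+\rho)D_N-(n-1-\rho)E_N+O(1),
\]
and substitution in Proposition~\ref{pro:basis} gives the result.
\end{proof}

\subsection{The cyclic order in four variables}
\begin{proposition}\label{pro:four}
If $n=4$, $r=0$ and $\sqrt{-1}\in K$, then there is no balanced family.
\end{proposition}

\begin{proof}
Let $(\nu_v)$ be balanced. For each neutral member, Proposition~\ref{pro:weight} gives a basis of $V_N$ of weight at most $-2E_N+O(1)$. For the other members every basis has nonpositive weight. By (B2), $E_N$ is bounded for each neutral member, so $e_t\to0$ as $t\to+\infty$.

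The families $(\nu_v\circ(f^q)^*)_v$ are balanced, with the same neutral places and the same sizes $M_v$. For a nonzero $g$, the numbers $\nu_v((f^q)^*g)$ are bounded above independently of $q$. By (B2) for one-dimensional spaces, they are also bounded below. A subsequence of these families therefore converges pointwise, and the limit is balanced. Replacing $(\nu_v)$ by this limit, we may assume that $e_t=0$ for all $t\in\mathbb Z$ and all neutral members.

Let $\nu$ be such a member, of size $M$, and put $a_t=\nu(u_t)$. The coordinates at time $t$ are $u_{t-4},\dots,u_{t-1}$, and $w_t=u_{t-4}$. The condition $e_t=0$ says that
\begin{equation}\label{eq:four}
a_{t-3}+a_{t-2}+a_{t-1}=\max\{a_{t-4},a_t\}\leq M .
\end{equation}
By Lemma~\ref{lem:two}, at least two of any four consecutive terms equal $M$, and two of some three consecutive terms equal $M$. Hence $a_j\leq-M$ for some $j$.

For any such $j$, two of $a_{j+1},a_{j+2},a_{j+3}$ equal $M$, and the third is at most $-M$ by \eqref{eq:four}. Suppose that this third term is $a_{j+1}$ or $a_{j+2}$. Then the term following it equals $M$, while the three terms preceding that one have sum at most $-M$. This contradicts \eqref{eq:four}. Therefore
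\[
a_{j+1}=a_{j+2}=M,\qquad a_{j+3}\leq-M,
\]
and the pattern repeats with period three from $j$ onwards.

The product of the two roots of the equation of $X$ gives
\[
u_ju_{j+4}=u_{j+1}^2+u_{j+2}^2+u_{j+3}^2-b,
\]
so $\nu(u_{j+1}^2+u_{j+2}^2)\leq0$. Consequently the basis
\[
u_j,\qquad u_{j+1}+\sqrt{-1}\,u_{j+2},\qquad u_{j+1}-\sqrt{-1}\,u_{j+2}
\]
of $\langle u_j,u_{j+1},u_{j+2}\rangle$ has weight at most $-M$. By Lemma~\ref{lem:indep}, the space $\langle u_0,\dots,u_{N-1}\rangle$ thus has a basis of $\nu$-weight at most $-MN/3+O(1)$. This holds for every neutral member, and contradicts (B2) for large $N$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Theorem~\ref{thm:1} it suffices to prove $\hat h(y)>0$. Suppose that $\hat h(y)=0$, choose a number field $K$ containing $a,b$ and the coordinates of $y$, and let $(\nu_v)$ be the family of Proposition~\ref{pro:bal}.

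\smallskip
\textbf{Case ii).} Here $n-4-2\rho>0$. By Proposition~\ref{pro:weight} and Lemma~\ref{lem:density}, each neutral member admits a basis of $V_N$ whose weight tends to $-\infty$ as $N\to\infty$. For the other members we take any basis. Since some member is neutral, (B2) fails for large $N$.

\smallskip
\textbf{Case i).} If $n=3$, there is no neutral degree function, by Lemma~\ref{lem:two}. If $r=0$ and $n\geq5$, we are in case ii). If $r=0$ and $n=4$, we choose $K$ containing $\sqrt{-1}$ and apply Proposition~\ref{pro:four}.

\smallskip
\textbf{Case iii).} Choose $K$ with at most one complex place. Then exactly one member $\nu$ is neutral, and the others are nonpositive. By (B2) for one-dimensional spaces, $\nu(g)\geq0$ for all $g\neq0$. This contradicts Lemma~\ref{lem:two}.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:5}

The implication from density to growth is contained in Theorem~\ref{thm:2}. For the converse we use that, at a place of escape, the logarithms of $n-1$ consecutive coordinates grow in rationally independent proportions.

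\begin{proof}[Proof of Theorem~\ref{thm:3}]
The map $f=\varphi^n=\sigma_n\circ\dots\circ\sigma_1$ is defined by an itinerary of defect zero, and $\varphi^t(y)=(u_{t-n}(y),\dots,u_{t-1}(y))$. The matrix $B$ is the $n$-th power of the companion matrix of $z^{n-1}-z^{n-2}-\dots-1$. Hence $\delta_\varphi^n=\delta_f=\theta^n$ by Theorem~\ref{thm:1}.

If $y$ escapes at $v$, then $\log|u_t(y)|_v\to\infty$ and
\[
\log|u_t(y)|_v=\sum_{j=1}^{n-1}\log|u_{t-j}(y)|_v+O(1).
\]
The companion matrix is primitive, so the argument of Lemma~\ref{lem:esc} gives
\begin{equation}\label{eq:asym}
\log|u_t(y)|_v=(c+o(1))\,\theta^t\qquad\text{with } c>0 .
\end{equation}
Together with Lemma~\ref{lem:slow}, this shows that each of ii) and iii) holds exactly when $y$ escapes at some place.

Assume i). The $\varphi$-orbit of $y$ is the union of the images of its $f$-orbit under $\varphi^0,\dots,\varphi^{n-1}$. As $X$ is irreducible, the $f$-orbit is dense. By Theorem~\ref{thm:2} we have $\hat h(y)>0$, so $y$ escapes at some place.

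Conversely, assume that $y$ escapes at $v$, and extend $|\cdot|_v$ to $\Qb$. The polynomial $z^{n-1}-z^{n-2}-\dots-1$ is irreducible over $\mathbb Q$ \cite{bra}, so $1,\theta,\dots,\theta^{n-2}$ are linearly independent over $\mathbb Q$. By \eqref{eq:asym}, the ratio of two distinct monomials in $u_{t-n}(y),\dots,u_{t-2}(y)$ tends to $0$ or to $\infty$. A nonzero polynomial in these $n-1$ numbers therefore does not vanish for large $t$. The orbit thus has dense image under a projection $X\to\mathbb A^{n-1}$, and so it is dense in $X$.
\end{proof}

\section{Examples}\label{sec:6}

We end by comparing $\varphi$ with the cohomologically hyperbolic case, exhibiting further itineraries covered by Theorem~\ref{thm:2}, and pointing out what is left open.

\begin{example}\label{ex:hyp}
Reversing the order of the coordinates conjugates $\varphi$ to $\varphi^{-1}$. The dynamical degrees of $\varphi$ therefore satisfy $\lambda_j=\lambda_{n-1-j}$. Since they form a log-concave sequence, $\lambda_2\geq\lambda_1$ for $n\geq4$. For even $n$ the maximum is attained at both middle indices, so $\varphi$ is not cohomologically hyperbolic. On the threefold
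\[
x_1^2+x_2^2+x_3^2+x_4^2=a\,x_1x_2x_3x_4+b
\]
the dynamical degrees are $1,\theta,\theta,1$, where $\theta=1.839\ldots$ is the real root of $z^3-z^2-z-1$.
\end{example}

\begin{example}
Consider the blocks $(1,2,3,4,\dots,n)$ and $(1,3,2,4,\dots,n)$. Any concatenation of $q$ of them, repeated periodically, is an itinerary of defect at most one. By Lemma~\ref{lem:dom}(i), a nonempty reduced word in the $\sigma_i$ moves a suitable dominant point, so the $2^q$ resulting automorphisms are distinct. For $n\geq9$ all of them satisfy the Kawaguchi--Silverman conjecture, by Theorem~\ref{thm:2}~ii).
\end{example}

\begin{remark}\label{rem:limit}
Propositions~\ref{pro:bal} and~\ref{pro:basis} hold for every itinerary. The defect enters only through the bound on $\sum_tp_t$ in Proposition~\ref{pro:weight}. When an index is absent for many consecutive steps, our argument does not exclude that $p_t=M$ and $d_t=0$ during most of them, in which case the bound of Proposition~\ref{pro:basis} is positive. Outside cases i) and ii), the conjecture is proved here only for the points of case iii). By Theorem~\ref{thm:1}, any counterexample would be a dense orbit of at most linear height growth.
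\end{remark}

\end{document}
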